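\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\km}{\mathfrak m}
\newcommand{\kn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Michael's problem over non-archimedean fields}
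\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field that is complete for a nontrivial ultrametric absolute value, such as $\C_p$. We show that every character of a commutative Fr\'echet $k$-algebra is continuous. The proof rests on a Runge theorem for polynomial maps that avoid a polydisc. As an application, morphisms to a quasi-Stein space, of finite or infinite dimension, correspond bijectively to abstract morphisms between algebras of analytic functions.
\end{abstract}
\maketitle

\section*{Introduction}

By a \textit{non-archimedean field} we mean a field $k$ that is complete for a nontrivial ultrametric absolute value. Algebras and their morphisms are unital, and seminorms are ultrametric. A \textit{Fr\'echet algebra} over $k$ is a complete Hausdorff topological $k$-algebra whose topology is defined by a sequence $p_1\leq p_2\leq\cdots$ of submultiplicative seminorms. A \textit{character} of a $k$-algebra $A$ is a $k$-algebra morphism $A\to k$.

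Characters of Banach algebras are continuous, because elements close to $1$ are invertible. This argument breaks down for Fr\'echet algebras, which may have dense maximal ideals. In 1952, Michael \cite{Michael} asked whether the characters of a commutative complex Fr\'echet algebra are nevertheless continuous. The question makes sense over any complete valued field, and we answer it over all non-archimedean ones.

\begin{thm}[Theorem \ref{thchar}]
\label{main}
Let $k$ be a non-archimedean field. Every character of a commutative Fr\'echet algebra over $k$ is continuous.
\end{thm}

It follows that maximal ideals of finite codimension are closed (Corollary \ref{corclosed}). We also answer the non-archimedean form of Michael's second question, on the boundedness of characters of non-metrizable algebras (Corollary \ref{corbounded}).

Most earlier work concerns the complex field; see \cite{Esterle} for a survey, and \cite{Patel} for a recently announced solution, which we do not use. Arens \cite{Arens} proved that a character agrees with a continuous one on any given finite set, and settled the case of topologically finitely generated algebras. Dixon and Esterle \cite{DE} related the general case to the existence of entire maps of several variables that omit open sets. Stein algebras were treated by Forster \cite{ForsterU} in finite dimension, and by Benoist \cite{Benoist} in general.

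Arens' method works over a non-archimedean field $k$ as well (Lemma \ref{arens}). Moreover, if $k$ is not algebraically closed, the classical argument for real algebras can be adapted, with a norm form in place of a sum of squares (Proposition \ref{notclosed}). The substance of Theorem \ref{main} is therefore the case of arbitrary commutative Fr\'echet algebras over an algebraically closed field such as $\C_p$. To our knowledge, this case was open.

We deduce it from an approximation theorem. Let $F$ be a non-archimedean field whose residue field is infinite and whose value group is countable and dense. For $r\in\R_{>0}^n$, let $D(r)$ be the closed Berkovich polydisc of polyradius $r$ over $F$, and let $\|\cdot\|_r$ be its Gauss norm. Consider the flag of affine subspaces
$$L_j:=\{z_1=\dots=z_j=1\},\qquad 0\leq j\leq n.$$
Given real numbers $0<c_0\leq\dots\leq c_n$, we call $f\in F[z_1,\dots,z_n]^3$ \textit{admissible} on a set $D$ if $\max(|f_1|,|f_2|,|f_3|)>c_j$ on $D\cap L_j$ for all $j$.

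\begin{thm}[Theorem \ref{thflag}]
\label{mainflag}
If $r\leq r'$, any polynomial map that is admissible on $D(r)$ is a limit, for the norm $\|\cdot\|_r$, of polynomial maps that are admissible on $D(r')$.
\end{thm}

Over $\C$, statements of this kind belong to Oka theory, and are related to the theorems of Kusakabe \cite{Kusakabe} and of Forstneri\v{c} and Wold \cite{FW} on complements of convex sets. Those theorems rely on isotopies and flows of vector fields, which are not at our disposal. We instead change variables so that the transition between the old map and a new dominant term takes place near a set on which $n-1$ polynomials have generic absolute values. By Abhyankar's inequality, such a set behaves like a curve, and there a generic linear projection preserves the norm of $f$.

Two of the techniques we use come from complex analysis. Sending deeper and deeper strata into a decreasing family of domains with empty intersection, by extending a map one stratum at a time, is the technique of \cite[proof of Theorem 2.1]{Benoist}. Our change of variables is a composition of shears of high degree, as in the constructions of Stens{\o}nes \cite{Stensones} and Globevnik \cite{Globevnik}. Polynomial source coordinates also serve to make boundary fibers thin in \cite{OpenAI, ADGWX}.

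Theorem \ref{main} yields a rigid-analytic version of the theorems of Forster \cite{ForsterU, Forster} and Benoist \cite{Benoist}. It assumes neither continuity, nor reducedness, nor finite dimension (for related results on bounded morphisms, see \cite{BBK}).

\begin{thm}[Theorem \ref{thstein}]
\label{mainstein}
Let $X$ and $Y$ be rigid spaces over a non-archimedean field $k$, with $Y$ quasi-Stein. The natural map
$$\Hom(X,Y)\to\Hom_{k\text{-}\mathrm{alg}}(\cO(Y),\cO(X))$$
is bijective.
\end{thm}

The absolute value must be nontrivial in Theorem \ref{main}: if $k$ is finite, the limit along a free ultrafilter is a discontinuous character of $k^{\N}$. We do not treat noncommutative algebras over algebraically closed fields, and we make no claim about the complex problem.

Section \ref{sec1} collects two lemmas of non-archimedean geometry. Theorem \ref{mainflag} is proved in Section \ref{sec2}, Theorem \ref{main} in Section \ref{sec3}, and Theorem \ref{mainstein} in Section \ref{sec4}.

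\section{Tools from non-archimedean geometry}
\label{sec1}

We use one theorem of Berkovich \cite[Theorem 1.2.1]{Berkovich}: the bounded multiplicative seminorms on a nonzero commutative Banach ring form a nonempty compact space, for the topology of pointwise convergence.

The first lemma is due to Arens \cite{Arens} in the complex case, and the proof is the same.

\begin{lem}
\label{arens}
Let $A$ be a commutative Fr\'echet algebra over a non-archimedean field $k$, and let $a_1,\dots,a_l\in A$ generate a proper ideal. There exist a valued field extension $K$ of $k$, an integer $m$, and a $k$-algebra morphism $\varphi:A\to K$ such that $|\varphi|\leq p_m$ and $\varphi(a_i)=0$ for all $i$.
\end{lem}

\begin{proof}
Let $A_m$ be the Hausdorff completion of $A$ for $p_m$, so that $A=\varprojlim A_m$. Consider the closed sets $U_m:=\{u\in A_m^l\mid\sum u_ia_i=1\}$.

Suppose that none of them is empty. We claim that $U_{m+1}\to U_m$ has dense image. Fix $e\in U_{m+1}$ and $u\in U_m$. For $v\in A_{m+1}^l$, the vector $v+(1-\sum v_ia_i)e$ lies in $U_{m+1}$. Its image in $A_m^l$ tends to $u$ when that of $v$ does, which proves the claim. By the Mittag-Leffler theorem \cite[II, \S 3.5]{BourbakiGT}, an inverse sequence of nonempty complete metric spaces and uniformly continuous maps with dense images has a nonempty limit. A point of $\varprojlim U_m$ shows that $\sum a_iA=A$, a contradiction.

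So the $a_i$ generate a proper ideal in some $A_m$. Its closure $I$ is proper too, as the units of $A_m$ form an open set. A bounded multiplicative seminorm on $A_m/I$ gives a morphism $\varphi$ from $A$ to a valued field $K$ that kills the $a_i$ and satisfies $|\varphi|\leq Cp_m$ for some $C$. Applying this bound to powers shows that $|\varphi|\leq p_m$. Applying it to positive and negative powers of scalars shows that the absolute value of $K$ extends that of $k$.
\end{proof}

Until the end of Section \ref{sec2}, we fix a non-archimedean field $F$ such that
\begin{equation}
\label{hyp}
\text{the residue field $\widetilde F$ is infinite, and $|F^*|$ is countable and dense in $\R_{>0}$.}
\end{equation}
We write $F^\circ$ for its valuation ring. Positive real numbers $\rho_1,\dots,\rho_l$ are \textit{independent} if $\prod\rho_i^{\nu_i}\notin|F^*|$ for all nonzero $\nu\in\Z^l$. As $|F^*|$ is countable, independent tuples are dense in $\R_{>0}^l$.

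Let $\Aff^n$ be the space of multiplicative seminorms on $F[z]=F[z_1,\dots,z_n]$ that extend the absolute value of $F$. For $x\in\Aff^n$, the fraction field $F(x)$ of $F[z]/\ker(x)$ is a valued extension of $F$, and $P(x)\in F(x)$ denotes the image of a polynomial $P$. Conversely, if $K$ is a valued extension of $F$, each $\zeta\in K^n$ defines a point $P\mapsto|P(\zeta)|$ of $\Aff^n$. Polynomial maps act on points by substitution. For a tuple $f=(f_1,\dots,f_q)$ of polynomials, $|f|:=\max_i|f_i|$ is a continuous function on $\Aff^n$.

For $r\in\R_{>0}^n$, the polydisc $D(r):=\{|z_i|\leq r_i\text{ for all }i\}$ is compact by Berkovich's theorem. The Gauss norm $\|\sum a_\nu z^\nu\|_r:=\max_\nu|a_\nu|r^\nu$ is one of its points, and hence $\|f\|_r=\max_{D(r)}|f|$. If $\zeta,\zeta'\in K^n$ define points of $D(r)$, one checks on monomials that
\begin{equation}
\label{lip}
|f(\zeta)-f(\zeta')|\leq\|f\|_r\cdot\max_i\frac{|\zeta_i-\zeta'_i|}{r_i}.
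\end{equation}

Note that $\GL_3(F^\circ)$ acts isometrically on $K^3$, for every valued extension $K$ of $F$.

\begin{lem}
\label{proj}
Let $S\subset\Aff^n$ be compact, and let $\rho_2,\dots,\rho_n$ be independent. Assume that there are polynomials $y_2,\dots,y_n$ with $|y_i|=\rho_i$ on $S$. If $f\in F[z]^3$ has no zero on $S$, there exists $T\in\GL_3(F^\circ)$ such that $g:=Tf$ satisfies $\max(|g_1|,|g_2|)=|f|$ on $S$.
\end{lem}

\begin{proof}
Let $x\in S$. Abhyankar's inequality \cite[VI, \S 10.3]{BourbakiCA} reads
$$\trdeg\big(\widetilde{F(x)}/\widetilde F\big)+\dim_{\Q}\big((|F(x)^*|/|F^*|)\otimes\Q\big)\leq\trdeg(F(x)/F)\leq n.$$
The second term is at least $n-1$, so the first is at most $1$.

Dividing $f(x)$ by a coordinate of maximal absolute value and reducing, we get a point $\tilde f(x)\in\PP^2(\widetilde{F(x)})$. By the above bound, its two affine coordinates are algebraically dependent over $\widetilde F$. So there is a homogeneous polynomial $P\in F^\circ[X_1,X_2,X_3]$ whose reduction $\widetilde P$ is nonzero and vanishes at $\tilde f(x)$.

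For $x'\in S$, the equation $\widetilde P(\tilde f(x'))=0$ means that $|P(f(x'))|<|f(x')|^{\deg P}$. This is an open condition on $x'$. By compactness, after replacing $P$ with a finite product of such polynomials, we may assume that $\widetilde P(\tilde f(x))=0$ for all $x\in S$.

Since $\widetilde F$ is infinite, there is $v\in(F^\circ)^3$ with $\tilde v\neq0$ and $\widetilde P(\tilde v)\neq0$. Choose $T\in\GL_3(F^\circ)$ with $Tv=(0,0,1)$. If we had $\max(|g_1(x)|,|g_2(x)|)<|g(x)|=|f(x)|$ at some $x\in S$, then $\tilde g(x)=[0:0:1]$, and so $\tilde f(x)=[\tilde v]$. This contradicts the choice of $v$.
\end{proof}

\section{Polynomial maps that avoid a polydisc}
\label{sec2}

The following proposition is the heart of the paper.

\begin{prop}
\label{wall}
Let $r\in\R_{>0}^n$ and $a,c,\eps>0$. Let $h\in F[z]$ involve at most two of the variables, and set $E:=\{x\in D(r)\mid|h(x)|\leq a\}$. Let $f\in F[z]^3$ satisfy $|f|>c$ on $E$. Then there exists $g\in F[z]^3$ such that $|g|>c$ on $D(r)$ and $|g-f|<\eps$ on $E$.
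\end{prop}

\begin{proof}
If $n=1$, we add a variable and set it to $0$ at the end. We may thus assume that $n\geq2$ and that $h\in F[z_1,z_2]$. Set $(y_2,s_2):=(h,a)$, and $(y_i,s_i):=(z_i,r_i)$ for $3\leq i\leq n$. Define $\Delta:=\{x\in\Aff^n\mid|z_1(x)|\leq r_1,\ |z_2(x)|\leq r_2\}$.

\smallskip
\noindent\textit{Step 1: choice of radii.}
The compact sets
$$E_\tau:=\{x\in\Delta\mid|y_i(x)|\leq\tau s_i\text{ for }2\leq i\leq n\}$$
decrease to $E$ as $\tau$ decreases to $1$. So we can fix $\tau>1$ with $|f|>c$ on $E_\tau$. Choose independent numbers $\rho_i\in(s_i,\tau s_i)$ for $2\leq i\leq n$. For $\sigma\geq1$, consider the compact set
$$S_\sigma:=\{x\in\Delta\mid\sigma^{-1}\rho_i\leq|y_i(x)|\leq\sigma\rho_i\text{ for }2\leq i\leq n\}.$$
The proposition is invariant under the action of $\GL_3(F^\circ)$ on $f$ and $g$. By Lemma~\ref{proj} applied to $S_1\subset E_\tau$, we may therefore assume that $\max(|f_1|,|f_2|)>c$ on $S_1$. Using compactness again, fix $\sigma>1$ so close to $1$ that
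\begin{equation}
\label{two}
\max(|f_1|,|f_2|)>c\quad\text{on }S_\sigma,
\end{equation}
and that $\sigma s_i\leq\rho_i$ and $\sigma\rho_i\leq\tau s_i$ for $2\leq i\leq n$.

\smallskip
\noindent\textit{Step 2: construction of $g$.}
Let $d\geq 0$ bound the degrees of the $f_i$, and set $C:=\|f\|_{(r_1,r_2,\rho_3,\dots,\rho_n)}$. Choose $\delta>0$ with
$$\delta<\min(c,\eps,r_1,\dots,r_n)\quad\text{and}\quad\delta\|f\|_r<\eps\min(r_1,\dots,r_n).$$
Then choose an integer $N>d$ so large that
\begin{equation}
\label{N}
2\sigma^{-N}\leq\delta,\quad\sigma^N>\max(c,r_1,\dots,r_n),\quad\sigma^{N-1}\geq\max_i\rho_i,\quad\sigma^{N-d}>C.
\end{equation}
As $|F^*|$ is dense, there are $\lambda_2,\dots,\lambda_n\in F$ with $1\leq|\lambda_i|\rho_i^N\leq2$. Define polynomials
$$w_2:=h,\qquad w_{i+1}:=z_{i+1}+\lambda_iw_i^N\quad(2\leq i<n),$$
and set
$$\Phi:=(z_1,z_2,w_3,\dots,w_n),\qquad g:=f\circ\Phi+(0,0,\lambda_nw_n^N).$$
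The map $\Phi$ preserves $\Delta$. Since $h$ involves only $z_1$ and $z_2$, one has $y_i\circ\Phi=w_i$ for all $2\leq i\leq n$.

\smallskip
\noindent\textit{Step 3: the lower bound.}
Fix $x\in D(r)$. For $2\leq i\leq n$, set $u_i:=|w_i(x)|/\rho_i$ and $t_i:=|\lambda_iw_i(x)^N|$, so that $u_i^N\leq t_i\leq2u_i^N$. Both smallness and largeness propagate along the sequence $(u_i)$:
\begin{itemize}
\item[(a)] If $u_i\leq\sigma^{-1}$, then $t_i\leq\delta$, and $u_{i+1}\leq\sigma^{-1}$ if $i<n$.
\item[(b)] If $u_i\geq\sigma$ and $i<n$, then $u_{i+1}\geq u_i$.
\end{itemize}
Indeed, in case (a), the inequalities (\ref{N}) give $t_i\leq2\sigma^{-N}\leq\delta$, and hence $|w_{i+1}(x)|\leq r_{i+1}\leq\sigma^{-1}\rho_{i+1}$. In case (b), they give $t_i>r_{i+1}$. So $|w_{i+1}(x)|=t_i$, and $u_{i+1}\geq u_i^N/\rho_{i+1}\geq u_i$.

We now check that $|g(x)|>c$, according to the size of $u_n$.

If $u_n\leq\sigma^{-1}$, then all the $u_i$ are less than $\sigma$ by (b), so that $\Phi(x)\in E_\tau$. Hence $|f(\Phi(x))|>c>t_n$, and $|g(x)|=|f(\Phi(x))|>c$.

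If $\sigma^{-1}<u_n<\sigma$, then all the $u_i$ lie in $(\sigma^{-1},\sigma)$ by (a) and (b), so that $\Phi(x)\in S_\sigma$. The first two components of $g$ are those of $f\circ\Phi$, and (\ref{two}) shows that $|g(x)|>c$.

If $u_n\geq\sigma$, then $u_i\leq u_n$ for all $i$ by (b). Therefore
$$|f(\Phi(x))|\leq Cu_n^d<u_n^N\leq t_n,$$
and $|g_3(x)|=t_n\geq\sigma^N>c$.

\smallskip
\noindent\textit{Step 4: the approximation.}
If $x\in E$, then $u_2\leq a/\rho_2\leq\sigma^{-1}$, so all the $t_i$ are at most $\delta$ by (a). In particular $|w_i(x)-z_i(x)|\leq\delta<r_i$ for $i\geq3$. By (\ref{lip}),
$$|g(x)-f(x)|\leq\max\big(\delta\|f\|_r/\min_ir_i,\ \delta\big)<\eps.$$
This proves the proposition.
\end{proof}

Now fix $0<c_0\leq\dots\leq c_n$. Recall that $L_j=\{z_1=\dots=z_j=1\}\subset\Aff^n$, with $L_0=\Aff^n$, and that $f\in F[z]^3$ is admissible on $D\subset\Aff^n$ if $|f|>c_j$ on $D\cap L_j$ for $0\leq j\leq n$.

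\begin{thm}
\label{thflag}
Let $r,r'\in\R_{>0}^n$ satisfy $r_i\leq r'_i$ for all $i$, and let $f\in F[z]^3$ be admissible on $D(r)$. For every $\eps>0$, there exists $g\in F[z]^3$ that is admissible on $D(r')$ and satisfies $\|g-f\|_r<\eps$.
\end{thm}

\begin{proof}
Enlarging one radius at a time, we may assume that $r$ and $r'$ differ only in their $i$-th coordinate. We may also assume that $\eps\leq c_0$. By the ultrametric inequality, admissibility on a set is then unaffected by perturbations that are smaller than $\eps$ on this set.

By descending induction on $j\in\{0,\dots,i\}$, we construct $g^{(j)}\in F[z]^3$ that is admissible on $D(r')\cap L_j$ and satisfies $\|g^{(j)}-f\|_r<\eps$. Such a map is also admissible on $D(r)$. The theorem follows by taking $g:=g^{(0)}$.

We start with $j=i$. If $r_i\geq1$, then $D(r')\cap L_i=D(r)\cap L_i$, and we take $g^{(i)}:=f$. If $r_i<1$, we choose $v\in F^3$ with $|v|>c_n$ and take $g^{(i)}:=f+z_i^M(v-f)$. This map equals $v$ on $L_i$, and $\|g^{(i)}-f\|_r=r_i^M\|v-f\|_r<\eps$ for $M$ large.

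Assume that $g^{(j)}$ has been constructed for some $1\leq j\leq i$. Consider the compact set
$$Z:=\{x\in D(r')\cap L_{j-1}\mid|g^{(j)}(x)|\leq c_{j-1}\}.$$
If $Z$ is empty, take $g^{(j-1)}:=g^{(j)}$. Otherwise $r_l=r'_l\geq1$ for all $l<j$. Identify $L_{j-1}$ with the affine space with coordinates $z_j,\dots,z_n$. Then $D(r)\cap L_{j-1}$ and $D(r')\cap L_{j-1}$ become the polydiscs $D:=D(r_j,\dots,r_n)$ and $D':=D(r'_j,\dots,r'_n)$. Let $\bar g\in F[z_j,\dots,z_n]^3$ be the restriction of $g^{(j)}$ to $L_{j-1}$.

The set $Z$ meets neither $D$ nor $\{z_j=1\}$. By compactness, there are $s>r_i$ and $\eta>0$ such that $|z_i|\geq s$ and $|z_j-1|\geq\eta$ on $Z$. Choose $M$ so large that $a:=\max(1,r_j)\,r_i^M<\eta s^M$, and set
$$h:=(z_j-1)z_i^M,\qquad E:=\{x\in D'\mid|h(x)|\leq a\}.$$
Then $E$ contains $D$ and $D'\cap\{z_j=1\}$, and it is disjoint from $Z$. Proposition \ref{wall} provides $g'\in F[z_j,\dots,z_n]^3$ with $|g'|>c_{j-1}$ on $D'$ and $|g'-\bar g|<\eps$ on $E$.

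View $g'-\bar g$ as an element of $F[z]^3$, and set $g^{(j-1)}:=g^{(j)}+(g'-\bar g)$. Since $D\subset E$, one has $\|g'-\bar g\|_r=\max_D|g'-\bar g|<\eps$, so $\|g^{(j-1)}-f\|_r<\eps$. Since $D(r')\cap L_j\subset E$, the map $g^{(j-1)}$ is still admissible on $D(r')\cap L_j$. Finally, it restricts to $g'$ on $L_{j-1}$, so it is admissible on $D(r')\cap L_{j-1}$.
\end{proof}

\section{Characters of Fr\'echet algebras}
\label{sec3}

From now on, $k$ is an arbitrary non-archimedean field. If $\chi$ is a discontinuous character of a Fr\'echet $k$-algebra $A$, then $|\chi|$ is not bounded by a multiple of any $p_m$. After rescaling, we see that $\chi$ takes every value on every neighborhood of $0$.

We first dispose of the easy case, by a Mittag-Leffler argument of the type used in \cite{DE}.

\begin{prop}
\label{notclosed}
If $k$ is not algebraically closed, every character $\chi$ of a Fr\'echet $k$-algebra $A$, commutative or not, is continuous.
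\end{prop}

\begin{proof}
Let $k'=k(\theta)$ be an extension of finite degree $d\geq2$. For $u,v\in k$, one has $|N_{k'/k}(u+\theta v)|=|u+\theta v|^d$. All norms on $k^2$ are equivalent, so a scalar multiple $Q\in k[U,V]$ of this norm form satisfies
$$|Q(u,v)|\geq\max(|u|,|v|)^d\quad\text{for all }u,v\in k.$$
We evaluate $Q$ on $A^2$ by writing $U$ to the left of $V$ in each monomial.

Suppose that $\chi$ is discontinuous, and fix $\mu\in k$ with $|\mu|>1$. Given $b_1,\dots,b_m\in A$, set $a_{m+1,m}:=0$ and $a_{n,m}:=Q(b_n,a_{n+1,m})$ for $1\leq n\leq m$. Since $Q(0,0)=0$, the element $a_{n,m+1}$ tends to $a_{n,m}$ when $b_{m+1}$ tends to $0$. We can therefore choose the $b_m$ inductively so that $\chi(b_m)=\mu$ and $p_m(a_{n,m+1}-a_{n,m})<2^{-m}$ for $n\leq m$.

The limits $a_n:=\lim_ma_{n,m}$ exist and satisfy $a_n=Q(b_n,a_{n+1})$. Hence $|\chi(a_n)|\geq\max(|\mu|,|\chi(a_{n+1})|)^d$. It follows that $|\chi(a_1)|\geq|\mu|^{d^n}$ for all $n\geq 1$, which is absurd.
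\end{proof}

\begin{thm}
\label{thchar}
Every character $\chi$ of a commutative Fr\'echet $k$-algebra $A$ is continuous.
\end{thm}

\begin{proof}
By Proposition \ref{notclosed}, we may assume that $k$ is algebraically closed. Pick $\pi\in k$ with $0<|\pi|<1$. The algebraic closure in $k$ of the subfield generated by $\pi$ is countable, has a dense value group, and has an algebraically closed residue field. Completion changes neither the value group nor the residue field. So its topological closure $F\subset k$ satisfies (\ref{hyp}), and we can apply Section \ref{sec2} over $F$.

Suppose that $\chi$ is discontinuous. Choose $b_i\in A$ with $\chi(b_i)=1$ and $p_i(b_i)\leq1/2$, for all $i\geq1$. Choose real numbers $1\leq R_0\leq R_1\leq\cdots$ with $p_n(b_i)\leq R_n$ for $1\leq i\leq n$. Set $c_j:=j+1$.

We construct polynomial maps $f^{(n)}\in F[z_1,\dots,z_n]^3$, for $n\geq0$, such that
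\begin{itemize}
\item[(i)] $f^{(n)}$ is admissible on $D(R_n,\dots,R_n)\subset\Aff^n$;
\item[(ii)] $\|f^{(n+1)}-f^{(n)}\|_{(R_n,\dots,R_n,1/2)}<2^{-n}$.
\end{itemize}
Let $f^{(0)}$ be a constant of norm greater than $1$. Assume that $f^{(n)}$ is given, and view it as a map on $\Aff^{n+1}$. It is admissible on $D(R_n,\dots,R_n,1/2)$, because this polydisc does not meet $L_{n+1}$. Theorem \ref{thflag} then provides $f^{(n+1)}$.

Set $a^{(n)}:=f^{(n)}(b_1,\dots,b_n)\in A^3$. If $n\geq m$, then $p_m(b_i)\leq R_n$ for $i\leq n$, and $p_m(b_{n+1})\leq1/2$. By (ii) and submultiplicativity, the value of $p_m$ on each component of $a^{(n+1)}-a^{(n)}$ is at most $\max(1,p_m(1))\,2^{-n}$. So the sequence $(a^{(n)})$ converges to some $a=(a_1,a_2,a_3)\in A^3$.

Let $\alpha:=\chi(a)\in k^3$, and choose an integer $j\geq|\alpha|$. The elements
$$a_1-\alpha_1,\quad a_2-\alpha_2,\quad a_3-\alpha_3,\quad b_1-1,\ \dots,\ b_j-1$$
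lie in $\ker(\chi)$, so they generate a proper ideal. Lemma \ref{arens} gives a valued extension $K$ of $k$ and a $k$-algebra morphism $\varphi:A\to K$ that kills them, with $|\varphi|\leq p_m$ for some $m$.

For $n\geq\max(j,m)$, the vector $(\varphi(b_1),\dots,\varphi(b_n))\in K^n$ defines a point of $D(R_n,\dots,R_n)\cap L_j$. By (i),
$$|\varphi(a^{(n)})|=|f^{(n)}(\varphi(b_1),\dots,\varphi(b_n))|>j+1.$$
As $\varphi$ is continuous, we obtain $|\alpha|=|\varphi(a)|\geq j+1$ in the limit. This contradicts the choice of $j$.
\end{proof}

\begin{cor}
\label{corclosed}
In a commutative Fr\'echet $k$-algebra $A$, every maximal ideal $\kn$ of finite codimension is closed, and the map $A\to A/\kn$ is continuous.
\end{cor}

\begin{proof}
The finite extension $k':=A/\kn$ of $k$ is a non-archimedean field. On $A':=A\otimes_kk'$, define $p'_m(a)$ to be the infimum of $\max_ip_m(a_i)|\lambda_i|$ over all decompositions $a=\sum a_i\otimes\lambda_i$. These are submultiplicative seminorms over $k'$. Since $k$-linear forms on $k'$ are bounded, they define the product topology on $A'\simeq A^{[k':k]}$. So $A'$ is a Fr\'echet $k'$-algebra. The map $A\to k'$ extends to a character of $A'$, which is continuous by Theorem \ref{thchar}.
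\end{proof}

The next corollary follows by the reduction that Dixon and Fremlin \cite{DF} used in the complex case.

\begin{cor}
\label{corbounded}
Let $A$ be a complete Hausdorff commutative $k$-algebra whose topology is defined by an arbitrary family of submultiplicative seminorms. Then every character $\chi$ of $A$ is bounded on bounded sets.
\end{cor}

\begin{proof}
Let $(b_i)_{i\geq1}$ be a bounded sequence in $A$. Let $B$ be the completion of $k[z_1,z_2,\dots]$ for the Gauss norms of polyradius $(m,m,\dots)$, for all $m\geq1$. It is a Fr\'echet algebra in which the sequence $(z_i)$ is bounded. The assignment $z_i\mapsto b_i$ extends to a continuous morphism $\psi:B\to A$. By Theorem \ref{thchar}, the character $\chi\circ\psi$ is continuous. So the sequence $\chi(b_i)=\chi\circ\psi(z_i)$ is bounded.
\end{proof}

\section{Morphisms to quasi-Stein spaces}
\label{sec4}

A rigid space $Y$ over $k$ is \textit{quasi-Stein} if it has an admissible covering by affinoid open subsets $Y_1\subset Y_2\subset\cdots$ such that each $\cO(Y_{m+1})\to\cO(Y_m)$ has dense image. We put no bound on the dimensions of the $Y_m$. The algebra $\cO(Y)=\varprojlim\cO(Y_m)$ is a Fr\'echet algebra.

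By Kiehl's Theorems A and B \cite[Satz 2.4]{Kiehl}, the image of $\cO(Y)$ in $\cO(Y_m)$ is dense. Moreover, for every coherent sheaf $\cF$ on $Y$, the stalks of $\cF$ are generated by global sections, and $H^q(Y,\cF)=0$ for $q>0$.

A continuous morphism from $\cO(Y)$ to a Banach algebra is bounded for the norm of some $\cO(Y_m)$. By density, it factors through a continuous morphism defined on $\cO(Y_m)$.

The following lemma is the rigid form of a result of Forster \cite{Forster}.

\begin{lem}
\label{powers}
Let $y$ be a point of a quasi-Stein space $Y$, and let $\kn\subset\cO(Y)$ be the ideal of functions that vanish at $y$. For all $s\geq1$, the ideal $\kn^s$ is closed and has finite codimension.
\end{lem}

\begin{proof}
Let $\cI$ be the ideal sheaf of $y$. Choose $f_1,\dots,f_l\in\kn$ that generate the stalk $\cI_y$, and let $\cJ\subset\cI$ be the ideal sheaf they generate. The annihilator $\cK$ of $\cI/\cJ$ is coherent, and $\cI+\cK=\cO_Y$. By Theorem B, one can write $1=f_0+u$ with $f_0\in\kn$ and $u\in H^0(Y,\cK)$. Then $\cI=f_0\cI+u\cI\subset f_0\cO_Y+\cJ$, so $f_0,\dots,f_l$ generate $\cI$.

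The monomials of degree $s$ in $f_0,\dots,f_l$ thus generate $\cI^s$. By Theorem B again, they generate $H^0(Y,\cI^s)$, which is therefore equal to $\kn^s$. Hence $\kn^s$ is the kernel of the continuous map from $\cO(Y)$ to the finite-dimensional algebra $\cO_{Y,y}/\cI_y^s$.
\end{proof}

\begin{thm}
\label{thstein}
Let $X$ and $Y$ be rigid spaces over $k$, with $Y$ quasi-Stein. The natural map $\Hom(X,Y)\to\Hom_{k\text{-}\mathrm{alg}}(\cO(Y),\cO(X))$ is bijective.
\end{thm}

\begin{proof}
Both sides are sheaves in $X$, so we may assume that $X=\Sp(B)$ is affinoid. Any morphism $X\to Y$ then factors through some $Y_m$. By density and the remark before Lemma \ref{powers}, morphisms $X\to Y$ correspond bijectively to continuous $k$-algebra morphisms $\cO(Y)\to B$. It remains to show that every $k$-algebra morphism $\xi:\cO(Y)\to B$ is continuous.

The powers $\km^s$ of the maximal ideals of $B$ are closed, have finite codimension, and have zero intersection (see \cite[\S 6.1]{BGR}). By the closed graph theorem \cite[\S 8]{Schneider}, it suffices to prove that each composition $\cO(Y)\to B/\km^s$ is continuous.

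The ideal $\kn:=\xi^{-1}(\km)$ is maximal and has finite codimension. By Corollary~\ref{corclosed}, the map $\cO(Y)\to\cO(Y)/\kn$ is continuous, so it factors through some $\cO(Y_m)$. Hence $\kn$ is the ideal of a point of $Y$. The morphism $\cO(Y)\to B/\km^s$ factors through $\cO(Y)/\kn^s$, which is Hausdorff and finite-dimensional by Lemma \ref{powers}. It is therefore continuous.
\end{proof}

\end{document}
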